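\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pf}{\par\noindent Proof: }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\title{On the dispersive estimate for the Schr\"odinger equation in a layered medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Schr\"odinger equation in $\R^d$, $d\ge2$, is studied for a medium made of finitely many
homogeneous, possibly anisotropic, flat layers. It is proved that the $L^1$--$L^\infty$ estimate
with the free rate $|t|^{-d/2}$ holds if and only if the tangential wave speeds jump across
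at most one interface. The number and the size of the jumps of the impedance are arbitrary.
The same condition characterizes the global Strichartz estimates, and it implies the free
dispersive estimate for the wave equation. When it fails, the propagator is unbounded from
$L^{q'}$ to $L^q$ at every time and for every $q>2$.
\end{abstract}

\section{Introduction}

Wave equations whose principal coefficients jump across parallel planes describe electrons in
semiconductor junctions \cite{BD} and sound in stratified fluids \cite{W}. Their nonlinear theory
depends on knowing how fast linear waves spread.

We study this question for finitely many homogeneous layers. Let $d\ge2$, $m=d-1$ and
$x=(y,z)\in\R^m\times\R$. Let $\rho(z)$ be a positive function and
$$
\gamma(z)=\begin{pmatrix}\gamma'(z)&a(z)\\ {}^ta(z)&\alpha(z)\end{pmatrix},
\qquad a(z)\in\R^m,\quad \alpha(z)>0,
$$
a real positive definite $d\times d$ matrix. Both are assumed to be step functions with finitely many jumps.
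We denote by $H=-\rho^{-1}\nabla\cdot\gamma\nabla$ the self-adjoint operator in $L^2(\R^d,\rho\,dx)$
given by the form $\int\gamma\nabla u\cdot\nabla\overline u\,dx$ on $H^1(\R^d)$.

\vskip1pc
\noindent{\bf Problem.}
Determine all layered media $(\gamma,\rho)$ for which
\begin{equation}\label{disp}
\|e^{-itH}f\|_{L^\infty}\le C|t|^{-d/2}\|f\|_{L^1}\qquad(t\ne0,\ f\in L^1\cap L^2).
\end{equation}
\vskip1pc

In one dimension the answer is known. Banica \cite{B} proved the dispersive estimate for every step
coefficient with finitely many jumps. Beli, Ignat and Zuazua \cite{BIZ} treated coefficients of small
variation, and Burq and Planchon \cite{BP} obtained the Strichartz estimates for coefficients of bounded
variation. D'Ancona and Selberg \cite{DS} proved the dispersive estimate for steplike potentials.
For $d\ge2$ one has the spectral theory in \cite{W} and, for two media, the weighted $L^2$ resolvent bounds in \cite{F}.
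However, total reflection and head waves now occur, and the reflection coefficient is not
smooth at the critical angle. We know of no earlier proof of (\ref{disp}) even for two isotropic
half-spaces with different speeds.

To state the result, put
$$
B(z)=\frac1{\rho(z)}\Big(\gamma'(z)-\frac{a(z)\,{}^ta(z)}{\alpha(z)}\Big),
\qquad \sigma(z)=\sqrt{\alpha(z)\rho(z)}.
$$
The matrix $B$ is positive definite and gives the squares of the {\it tangential speeds}, while
$\sigma$ is the {\it impedance}. In an isotropic medium with speed $c(z)$ we have $B=c^2I_m$.
We call $(p,q)$ {\it admissible} if $p,q\ge2$, $2/p+d/q=d/2$ and $(p,q,d)\ne(2,\infty,2)$.
The corresponding Strichartz estimate is
\begin{equation}\label{str}
\|e^{-itH}f\|_{L^p(\R;L^q(\R^d))}\le C\|f\|_{L^2}.
\end{equation}

\begin{Thm}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $B$ has at most one jump.
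\item[(ii)] Estimate (\ref{disp}) holds.
\item[(iii)] Estimate (\ref{str}) holds for every admissible pair.
\item[(iv)] Estimate (\ref{str}) holds for one admissible pair with $q>2$.
\item[(v)] For one $t\ne0$ and one $q\in\,]2,\infty]$, the operator $e^{-itH}$ is bounded from $L^{q'}$ to $L^q$.
\end{itemize}
\end{Thm}

Thus two half-spaces always disperse at the free rate, whatever their contrast and anisotropy.
On the other hand, a slab whose speed differs from those of its two neighbours destroys the estimate,
even when it is the fastest layer. For the wave equation we obtain the following consequence.

\begin{Cor}\label{wave}
Assume (i) and let $\chi\in C_0^\infty(]0,\infty[)$. Then
$$
\|\chi(\sqrt H/\lambda)e^{it\sqrt H}\|_{L^1\to L^\infty}\le C\lambda^d(1+\lambda|t|)^{-(d-1)/2}
\qquad(\lambda>0,\ t\in\R).
$$
\end{Cor}

\begin{Remark}
The role of $B$ can be understood as follows. If only $\sigma$ jumps at an interface, the reflection
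coefficient is independent of the angle and has modulus less than one. If $B$ jumps, a nearly grazing
wave is almost completely reflected, from the fast side as well as from the slow side.
Two such interfaces act on grazing waves like the walls of a waveguide.
\end{Remark}

It is convenient to use the coordinates
$$
y-\int_0^z\frac{a}{\alpha}\,dz,\qquad \int_0^z\sqrt{\frac\rho\alpha}\,dz,
$$
which we again call $y$ and $z$. This change is bi-Lipschitz, so it affects the statements above only
through the constants. Completing the square in the form of $H$, we find
\begin{equation}\label{normal}
H=h-\nabla_y\cdot B(z)\nabla_y,\qquad h=-\sigma^{-1}\partial_z\sigma\partial_z,
\qquad\text{in }L^2(\sigma\,dy\,dz).
\end{equation}
From now on $H$ has this form.

Theorem \ref{main} rests on two facts. The first makes the preceding remark precise.
For a bounded interval $I$, let $h_I$ be the operator $h$ on $I$ with the Dirichlet condition.

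\begin{Lemma}\label{guide}
Assume that $B$ has at least two jumps. Then there is a bounded interval $I$, on which $B$ equals a constant
$B_I$, with the following property. For $\phi\in{\mathcal S}(\R^m)$ and $g\in L^2(I)$, extended by zero,
there are functions $f_N$ such that $|f_N(y,z)|=|\phi(y)g(z)|$ and
\begin{equation}\label{lsc}
\|e^{it\nabla\cdot B_I\nabla}\phi\|_{L^q(\R^m)}\,\|e^{-ith_I}g\|_{L^q(I)}
\le\liminf_{N\to\infty}\|e^{-itH}f_N\|_{L^q(\R^d)}
\end{equation}
for all $t\in\R$ and $2\le q\le\infty$.
\end{Lemma}

This lemma is proved in the Appendix. The second fact takes up the body of the paper.
Its proof also allows a step potential.

\begin{Thm}\label{pos}
Let $\sigma$ be a positive step function with finitely many jumps. Let $B(z)=B_\pm$ and
$V(z)=V_\pm\in\R$ for $\pm z>0$. Then
$$
\|e^{-it(H+V)}\|_{L^1\to L^\infty}\le C|t|^{-d/2}\qquad(t\ne0),
$$
where $C$ depends only on $d$, $\sigma$ and $B_\pm$.
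\end{Thm}

Let us deduce Theorem \ref{main}. After a translation, Theorem \ref{pos} gives (i)$\Rightarrow$(ii).
By the theorem of Keel and Tao \cite{KT}, a unitary group satisfying (\ref{disp}) satisfies (\ref{str})
for all admissible pairs. Hence (ii)$\Rightarrow$(iii)$\Rightarrow$(iv), and (ii)$\Rightarrow$(v) is clear.
Now suppose that (i) fails. If (v) held, then (\ref{lsc}) would give
$\|e^{-ith_I}g\|_{L^q(I)}\le C\|g\|_{L^{q'}(I)}$ for all $g\in L^2(I)$.
Since $e^{-ith_I}$ maps $L^2(I)$ onto itself, we would have $L^2(I)\subset L^q(I)$, which is false.
If (iv) held, take for $g$ an eigenfunction of $h_I$. By (\ref{lsc}) and Fatou's lemma,
$$
\|e^{it\nabla\cdot B_I\nabla}\phi\|_{L^p(\R;L^q(\R^m))}\le C\|\phi\|_{L^2}\qquad(\phi\in{\mathcal S}(\R^m)).
$$
Scaling forces $2/p+m/q=m/2$. Together with admissibility this gives $q=2$, a contradiction.

The tangential speed also appears in the recent preprint \cite{LS}, which concerns local smoothing for
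wave equations with rough coefficients. There its constancy is shown to be necessary and sufficient for the
Euclidean estimate within a class of stratified media. For the dispersive estimate, Theorem \ref{main} shows that
one jump is allowed.

We next explain the proof of Theorem \ref{pos}, taking $V=0$ for the moment.
Let $H_D$ be the operator $H$ with an additional Dirichlet condition on $z=0$.
The variables separate for $H_D$, and it is treated by Banica's expansion into multiple reflections \cite{B}.
The kernel of $e^{-itH}-e^{-itH_D}$ is, in a sense made precise in Section \ref{sec5}, a constant multiple of
\begin{equation}\label{formula}
\int_0^t\frac{e^{i(y-y')\cdot\Theta(s)^{-1}(y-y')/4}}{\sqrt{\det\Theta(s)}}
\int_0^\infty E_+(s,\ell)E_-(t-s,\ell)\,d\ell\,ds,
\qquad\Theta(s)=sB_++(t-s)B_-.
\end{equation}
Here $E_\pm$ depends on $z,z'$ and on the impedance in $\pm z>0$ only. We call it a {\it one-sided wave}.
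For the heat equation, $s$ would be the time that the diffusion spends in $z>0$, and $\ell$ its local time at the interface.
So (\ref{formula}) is an oscillatory counterpart of the joint density of Karatzas and Shreve \cite{KS}.

For $L\ge0$, let $S_L$ be the space of functions $b(t,\ell)$, $t,\ell>0$, such that $b$ and $\partial_tb$ are
continuous and
\begin{equation}\label{symbol}
|b|+|t\partial_tb|\le C\,\frac{L+\ell}{t^{3/2}}\Big(1+\frac{\ell}{\sqrt t}+\frac{\ell L}{t}\Big)^{-3}.
\end{equation}
We write $\|b\|_{S_L}$ for the smallest such $C$.

\begin{Prop}\label{expansion}
Each one-sided wave has an expansion
$$
E_\pm(t,\ell)=\sum_ne^{iL_n^2/4t}\,b_n(t,\ell),\qquad L_n\ge0,\qquad\sum_n\|b_n\|_{S_{L_n}}\le C.
$$
The numbers $L_n$ do not depend on $t,\ell$, and $C$ depends only on $\sigma$.
\end{Prop}

After inserting these expansions, every phase in (\ref{formula}) is a {\it convex} function of the single variable $s$.
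Its critical point corresponds to Snell's law. Because of this convexity, the critical angle and the head
waves need no separate treatment.

The one-sided waves are defined in Section \ref{sec2}, and Proposition \ref{expansion} is proved in Section \ref{sec3}.
Section \ref{sec4} estimates the integral in $s$. Theorem \ref{pos} and Corollary \ref{wave} are proved in Section \ref{sec5}.

\section{The interface part of the resolvent}\label{sec2}

Let $\W$ be the algebra of functions $P(\kappa)=\sum_nc_ne^{-\kappa L_n}$ on $\re\kappa\ge0$, where $L_n\ge0$ and
$\sum|c_n|<\infty$. Its norm is the infimum of $\sum|c_n|$. We put
$$
Q=\{\kappa\in{\bf C}\,\vert\,\re\kappa\ge0,\ \im\kappa\le0\}.
$$

We first work on the half-line $z\ge0$. For $\re\kappa>0$, let $\psi$ and $\varphi$ be the solutions of
$(\sigma u')'=\kappa^2\sigma u$ determined by
$$
\psi\in L^2(0,\infty),\quad\psi(0)=1;\qquad\varphi(0)=0,\quad(\sigma\varphi')(0)=1.
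$$
Put
$$
M(\kappa)=-(\sigma\psi')(0),\qquad G^D(z,z';\kappa)=\varphi(\min(z,z'))\,\psi(\max(z,z')).
$$
Then $G^D$ is the Dirichlet Green function of $h+\kappa^2$ with respect to the measure $\sigma\,dz'$.
Let $0=z_0<z_1<\dots<z_J$ be such that $\sigma=\sigma_j$ on $]z_j,z_{j+1}[$, where $z_{J+1}=\infty$. Set
$$
w_j(\kappa)=e^{-2\kappa(z_{j+1}-z_j)}\qquad(0\le j<J).
$$

\begin{Lemma}\label{half}
(1) There are $R>1$, $\theta\in\,]0,\pi/2[$ and a function $Y$, holomorphic near the polydisc $\{|w_j|\le R\}$,
such that $C^{-1}\le|Y|\le C$ and $|\arg Y|\le\theta$ on this polydisc, and
$$
M(\kappa)=\kappa\,Y(w(\kappa)).
$$
(2) The functions $\kappa\mapsto\psi(z;\kappa)$ and $\kappa\mapsto\kappa G^D(z,z';\kappa)$ are bounded in $\W$,
uniformly in $z,z'\ge0$.
\par\noindent
(3) Let $\theta<\beta<\pi/2$ and $\omega=e^{i\beta}$. Then $\re(\omega M(\kappa))\ge c|\kappa|$ on $Q$ for some $c>0$.
\end{Lemma}

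\pf Define $Y_J=\sigma_J$ and, for $j=J-1,\dots,0$,
$$
r_j=\frac{\sigma_j-Y_{j+1}}{\sigma_j+Y_{j+1}},\qquad Y_j=\sigma_j\,\frac{1-r_jw_j}{1+r_jw_j},
$$
regarding the $w_j$ as independent variables. By downward induction, these functions are holomorphic near the
closed unit polydisc and satisfy $|r_j|<1$ and $\re Y_j>0$ there. Substituting $w=w(\kappa)$, we have
\begin{equation}\label{psi}
\psi(z)=\psi(z_j)\,e^{-\kappa(z-z_j)}\,\frac{1+r_je^{-2\kappa(z_{j+1}-z)}}{1+r_jw_j}
\qquad(z_j\le z\le z_{j+1},\ j<J)
\end{equation}
and $\psi(z)=\psi(z_J)e^{-\kappa(z-z_J)}$ for $z\ge z_J$. Indeed, the function so defined is continuous, solves the
equation in each layer, and satisfies $-\sigma\psi'=\kappa Y_j\psi$ on both sides of $z_j$.
Thus (1) holds with $Y=Y_0$, by compactness.

A function holomorphic near the closed unit polydisc has absolutely summable Taylor coefficients, so it defines an
element of $\W$. Hence (\ref{psi}) shows that $e^{\kappa z}\psi(z)$ is bounded in $\W$.
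The vector $(\kappa\varphi,\sigma\varphi')$ starts from $(0,1)$. Over a distance $l$ within the $j$th layer it is multiplied by
$$
\begin{pmatrix}\cosh\kappa l&\sigma_j^{-1}\sinh\kappa l\\ \sigma_j\sinh\kappa l&\cosh\kappa l\end{pmatrix}.
$$
Therefore $\kappa e^{-\kappa z}\varphi(z)$ is bounded in $\W$ as well, and (2) follows.

For $\re\kappa>0$, integration by parts gives $M=\int_0^\infty\sigma(|\psi'|^2+\kappa^2|\psi|^2)dz$.
Hence $\im M\le0$ on $Q$. Together with (1), this gives $-\pi/2-\theta\le\arg M\le0$ and $|M|\ge C^{-1}|\kappa|$ on $Q\setminus\{0\}$.
So $\arg(\omega M)$ stays in a compact subinterval of $]-\pi/2,\pi/2[$, which proves (3).
\epf

By reflection the same construction applies on $z\le0$. We distinguish the two sides by the subscript $\pm$,
and we fix one $\omega$ for which (3) holds on both sides.

Take the Fourier transform in $y$, with dual variable $\eta$. For $\re\tau>0$ define $\kappa_\pm\in Q$ by
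$$
\kappa_\pm^2=-i\tau+\eta\cdot B_\pm\eta+V_\pm .
$$
The Laplace transform in $t$ of $e^{-it(H+V)}$ is $-i(H+V-i\tau)^{-1}$. At frequency $\eta$, the operator
$(H+V-i\tau)^{-1}-(H_D+V-i\tau)^{-1}$ has the kernel
\begin{equation}\label{krein}
\frac{\psi(z)\psi(z')}{M_+(\kappa_+)+M_-(\kappa_-)},\qquad\text{where }\psi(z)=\psi_\pm(z;\kappa_\pm)\text{ for }\pm z\ge0.
\end{equation}
To see this, note that the flux $\sigma\partial_z$ of the Dirichlet kernel jumps by $\psi(z')$ across $z=0$.
The function (\ref{krein}) is continuous, solves the homogeneous equation for $z\ne0$, and has the opposite jump of the flux.

By Lemma \ref{half}(2), for fixed $z,z'$ we can write
$$
\psi(z)\psi(z')=P_+(\kappa_+)P_-(\kappa_-),\qquad\|P_\pm\|_{\W}\le C.
$$
One of the two factors equals $1$ when $z$ and $z'$ have the same sign. By Lemma \ref{half}(3), the kernel (\ref{krein}) equals
\begin{equation}\label{split}
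\omega\int_0^\infty P_+(\kappa_+)e^{-\omega\ell M_+(\kappa_+)}\;P_-(\kappa_-)e^{-\omega\ell M_-(\kappa_-)}\,d\ell .
\end{equation}

Let $\Gamma$ be the boundary of $Q$, oriented from $-i\infty$ through $0$ to $+\infty$. We define the one-sided waves by
\begin{equation}\label{E}
E_\pm(t,\ell)=\frac1\pi\int_\Gamma e^{it\kappa^2}P_\pm(\kappa)e^{-\omega\ell M_\pm(\kappa)}\kappa\,d\kappa
\qquad(t,\ell>0).
\end{equation}
The integral converges absolutely, and $|E_\pm|\le C\ell^{-2}$. The map $\kappa\mapsto\tau=i\kappa^2$ sends $Q$ onto
the closed right half-plane, and (\ref{E}) is the Laplace inversion integral of a holomorphic function which is
$O(e^{-c\ell|\tau|^{1/2}})$ there. Cauchy's formula therefore gives
\begin{equation}\label{laplace}
\int_0^\infty e^{-\tau t}e^{-it(\eta\cdot B_\pm\eta+V_\pm)}E_\pm(t,\ell)\,dt
=P_\pm(\kappa_\pm)e^{-\omega\ell M_\pm(\kappa_\pm)}.
\end{equation}

\section{Expansion of the one-sided waves}\label{sec3}

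We use van der Corput's lemma in the following form \cite[Chapter VIII]{S}. Let $\Phi$ be real and $C^2$ on a bounded interval $U$. Then
\begin{equation}\label{vdc}
\Big|\int_Ue^{i\Phi}A\,ds\Big|\le C\mu\Big(\sup_U|A|+\int_U|A'|\,ds\Big).
\end{equation}
Here one may take $\mu=(\inf_U|\Phi''|)^{-1/2}$. If $\Phi'$ is monotone, one may also take $\mu=(\inf_U|\Phi'|)^{-1}$.

\begin{Lemma}\label{osc}
Let $L\ge0$, and let $A(k,\ell)$ be a smooth function of $k,\ell>0$ satisfying
\begin{equation}\label{amp}
|(k\partial_k)^jA|\le\ell k\,(1+\ell k)^{-5}\qquad(0\le j\le4).
\end{equation}
Then
$$
\int_0^\infty e^{i(Lk-tk^2)}A(k,\ell)\,k\,dk=e^{iL^2/4t}\,b(t,\ell)+b_0(t,\ell),
$$
where $\|b\|_{S_L}+\|b_0\|_{S_0}$ is bounded by an absolute constant.
\end{Lemma}

\pf Take $\chi_0\in C_0^\infty(]1/2,2[)$ equal to $1$ on $[2/3,3/2]$. Take a smooth $\chi_1$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty[$.
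Put $\chi_*=\chi_0(2tk/L)\chi_1(L^2/t)$, with $\chi_*=0$ if $L=0$. All derivatives of $\chi_*$ with respect to $k\partial_k$ and
$t\partial_t$ are bounded.

Let $b_0$ be the integral with the amplitude $(1-\chi_*)A$. Split it by a smooth dyadic partition into pieces with $k\sim K$.
Each piece is at most $C\ell K^3(1+\ell K)^{-5}$. If $tK^2$ exceeds a suitable absolute constant, then
$\chi_1(L^2/t)=1$ wherever $\chi_0(2tk/L)\ne0$. Hence $|L-2tk|\ge c(L+tK)$ on the support of that piece, and three integrations by parts gain the factor
$(tK^2)^{-3}$. The operator $t\partial_t$ costs at most $1+tK^2$. Thus
$$
|b_0|+|t\partial_tb_0|\le C\sum_K\frac{\ell K^3}{(1+\ell K)^5(1+tK^2)^2}\le\frac{C\ell}{(\ell+\sqrt t)^3}.
$$
This is (\ref{symbol}) for $L=0$.

In the remaining integral we have $L\ge\sqrt t$. Put $k=L(1+v)/2t$ and $\Lambda=L^2/4t$. The integral becomes $e^{iL^2/4t}b$, where
$$
b=\Big(\frac L{2t}\Big)^2\int e^{-i\Lambda v^2}A_1\,dv,\qquad A_1=(1+v)\chi_*A.
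$$
The function $A_1$ is supported in $|v|\le1$. Its derivatives of order at most two with respect to $\partial_v$ and $t\partial_t$
are bounded by $C(1+\ell L/t)^{-4}$. Moreover $t\partial_te^{-i\Lambda v^2}=-\frac12v\partial_ve^{-i\Lambda v^2}$, and this
derivative can be moved onto $A_1$. By (\ref{vdc}),
$$
|b|+|t\partial_tb|\le C\frac{L^2}{t^2}\Lambda^{-1/2}\Big(1+\frac{\ell L}t\Big)^{-4}
\le C\frac L{t^{3/2}}\Big(1+\frac{\ell L}t\Big)^{-4}.
$$
Since $\ell/\sqrt t\le\ell L/t$, this implies (\ref{symbol}).
\epf

\noindent Proof of Proposition \ref{expansion}.
We drop the subscript $\pm$. By linearity it suffices to treat $P=e^{-\kappa L}$, with bounds independent of $L\ge0$.
In (\ref{E}) we write
$$
e^{-\omega\ell M}=e^{-\omega\ell\kappa}+D(\kappa,\ell),\qquad D=e^{-\omega\ell\kappa Y(w(\kappa))}-e^{-\omega\ell\kappa}.
$$

For $|\arg\zeta|<\pi/4$, the function $e^{-\zeta\sqrt\tau}$ is the Laplace transform of $\zeta(4\pi t^3)^{-1/2}e^{-\zeta^2/4t}$.
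We apply this with $\zeta=e^{-i\pi/4}(L+\omega\ell)$. The contribution of $e^{-\omega\ell\kappa}$ to $E$ is then
$$
e^{iL^2/4t}\cdot\frac{e^{-i\pi/4}(L+\omega\ell)}{\sqrt{4\pi t^3}}\exp\frac{i(2\omega\ell L+\omega^2\ell^2)}{4t}.
$$
Both $\im\omega$ and $\im\omega^2$ are positive. Hence the factor multiplying $e^{iL^2/4t}$ is bounded in $S_L$.

Next consider the contribution of $D$ on the ray $\kappa=k>0$. The functions $P$ and $Y(w(\kappa))$ are bounded and holomorphic in the
right half-plane. So their derivatives with respect to $k\partial_k$ are bounded, by Cauchy's estimate.
Lemma \ref{half}(3) then shows that $PD$ satisfies (\ref{amp}) up to a constant factor. Apply Lemma \ref{osc} with $L=0$ to the
complex conjugate. It follows that this contribution is bounded in $S_0$.

On the ray $\kappa=-ik$ we have $D=F(\ell k,w(-ik))$, where
$$
F(u,w)=e^{i\omega uY(w)}-e^{i\omega u}.
$$
For $|w_j|\le R$, the argument of $\omega Y(w)$ lies in $[\beta-\theta,\beta+\theta]\subset\,]0,\pi[$, so $\re(i\omega Y)\le-c$.
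Since $F(0,w)=0$, we get $|(u\partial_u)^jF|\le Cu(1+u)^{-5}$ on this polydisc for $j\le4$. Expand
$F=\sum_\nu F_\nu(u)w^\nu$ over multi-indices $\nu$. Cauchy's estimate gives
$$
|(u\partial_u)^jF_\nu(u)|\le CR^{-|\nu|}\,u(1+u)^{-5}\qquad(j\le4).
$$
Also $P(-ik)\,w(-ik)^\nu=e^{ikL_\nu}$, where $L_\nu=L+2\sum_j\nu_j(z_{j+1}-z_j)\ge0$.
We apply Lemma \ref{osc} to each term. Since $\sum_\nu R^{-|\nu|}<\infty$, the proposition follows.
\epf

\section{Convexity of the phase and the integral in time}\label{sec4}

The next estimate is uniform in the convex function $\Phi_0$. This is why the tangential variables cause no loss.

\begin{Lemma}\label{convex}
Let $t>0$, $L,L'\ge0$ and $0<\varepsilon<1$. Let $\Phi_0\in C^2[0,t]$ be real and convex, and let $A_0\in C^1[0,t]$ satisfy
$|A_0|+t|A_0'|\le1$. Put
$$
\Phi(s)=\Phi_0(s)+\frac{L^2}{4s}+\frac{L'^2}{4(t-s)}.
$$
Then, for $b\in S_L$ and $\tilde b\in S_{L'}$,
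$$
\Big|\int_0^te^{i\Phi(s)}A_0(s)\int_\varepsilon^{1/\varepsilon}b(s,\ell)\,\tilde b(t-s,\ell)\,d\ell\,ds\Big|
\le Ct^{-1/2}\|b\|_{S_L}\|\tilde b\|_{S_{L'}}
$$
with an absolute constant $C$.
\end{Lemma}

\pf The integrand is bounded by (\ref{symbol}), because $\ell\ge\varepsilon$. The function $tb(ts,\sqrt t\,\ell)$ has the same norm in $S_{L/\sqrt t}$ as
$b$ has in $S_L$. Thus we may assume that $t=1$ and that both norms are $1$, with $\ell$ ranging over some compact subinterval of $]0,\infty[$.
By the symmetry $s\mapsto1-s$, it is enough to integrate over $0<s\le1/2$.

Put $\nu=1+L'$. For $s\le1/2$, estimate (\ref{symbol}) gives
\begin{align*}
|b(s,\ell)|+|s\partial_sb(s,\ell)|&\le(L+\ell)s^{-3/2}(1+\ell/\sqrt s)^{-3},\\
|\tilde b(1-s,\ell)|+|\partial_s\tilde b(1-s,\ell)|&\le C\nu(1+\ell\nu)^{-2}.
\end{align*}
Set $X=L/\sqrt s$, $Z=\nu\sqrt s$ and $n(Z)=\min(Z,Z^{-1})^{1/2}$. We have $\int_0^\infty L\nu(1+\ell\nu)^{-2}d\ell=L$, and
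\begin{align*}
\int_0^\infty\frac{\ell\nu\,d\ell}{(1+\ell\nu)^2(1+\ell/\sqrt s)^3}
&=\sqrt s\int_0^\infty\frac{vZ}{(1+vZ)^2}\frac{dv}{(1+v)^3}\\
&\le\sqrt s\,n(Z)\int_0^\infty\frac{v^{1/2}+v^{-1/2}}{(1+v)^3}\,dv.
\end{align*}
Hence the amplitude $A(s)=A_0(s)\int b\,\tilde b\,d\ell$ satisfies
\begin{equation}\label{A}
|A(s)|+s|A'(s)|\le Cs^{-1}\big(X+n(Z)\big).
\end{equation}

Let $T_\delta=\int_\delta^{2\delta}e^{i\Phi}A\,ds$ for $\delta=2^{-j}$, $j\ge2$. From now on $X$ and $Z$ are evaluated at $s=\delta$.
Both vary geometrically with $j$, so that
\begin{equation}\label{sums}
\sum_\delta n(Z)\le C,\qquad\sum_{\delta:\,X\le1}X\le C,\qquad\sum_{\delta:\,X>1}X^{-1}\le C.
\end{equation}
If $X\le1$, then (\ref{A}) gives $|T_\delta|\le C(X+n(Z))$.

Let $X>1$. Then the bracket in (\ref{vdc}) is at most $CX/\delta$. Since all three terms of $\Phi$ are convex, we have
$\Phi''(s)\ge L^2/(2s^3)$ on $]0,1[$. So (\ref{vdc}) applies with $\mu\le C\delta/X$ and gives $|T_\delta|\le C$.

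This bound improves for all but three values of $\delta$. Choose $s_*\in[0,1]$ such that $\Phi'\le0$ on $]0,s_*[$ and $\Phi'\ge0$ on $]s_*,1[$.
At most three dyadic numbers $\delta$ satisfy $s_*\in[\delta/2,3\delta]$. For any other $\delta$, integrate $\Phi''$ over $[\delta/2,\delta]$ or over
$[2\delta,3\delta]$, whichever lies on the side of $s_*$. This gives $|\Phi'|\ge cL^2/\delta^2$ on $[\delta,2\delta]$.
Now (\ref{vdc}) applies with $\mu\le C\delta/X^2$, and $|T_\delta|\le C/X$.
By (\ref{sums}) we conclude that $\sum_\delta|T_\delta|\le C$.
\epf

\section{Proof of Theorem \ref{pos}}\label{sec5}

By complex conjugation we may assume that $t>0$.

We begin with $H_D$. On the half-space $\pm z>0$, the operator $e^{-it(H_D+V)}$ is the tensor product of
$e^{-itV_\pm}e^{it\nabla\cdot B_\pm\nabla}$ with the Dirichlet group of $h$ on the half-line.
The first factor has a kernel bounded by $Ct^{-m/2}$. By Lemma \ref{half}(2), the Laplace transform of the second has the kernel
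$$
-i\sum_nc_n\frac{e^{-\kappa L_n}}{\kappa},\qquad\kappa=e^{-i\pi/4}\sqrt\tau,\qquad\sum_n|c_n|\le C.
$$
Each $\kappa^{-1}e^{-\kappa L}$ is the Laplace transform of $e^{i\pi/4}(\pi t)^{-1/2}e^{iL^2/4t}$. Hence
\begin{equation}\label{dir}
\|e^{-it(H_D+V)}\|_{L^1\to L^\infty}\le Ct^{-d/2}.
\end{equation}

Let $f,g\in C_0^\infty(\R^d)$. It remains to estimate the bounded continuous function
$$
{\mathcal I}(t)=\big((e^{-it(H+V)}-e^{-it(H_D+V)})f,\,g\big)_{L^2(\sigma\,dx)}.
$$
Put $\Theta(s)=sB_++(t-s)B_-$ and $v(s)=sV_++(t-s)V_-$. For $0<\varepsilon<1$ define
$$
K_\varepsilon(t,\eta,z,z')=-i\omega\int_0^te^{-i\eta\cdot\Theta(s)\eta-iv(s)}
\int_\varepsilon^{1/\varepsilon}E_+(s,\ell)E_-(t-s,\ell)\,d\ell\,ds
$$
and
$$
{\mathcal I}_\varepsilon(t)=\frac1{(2\pi)^m}\iiint K_\varepsilon(t,\eta,z,z')\,\hat f(\eta,z')\,\overline{\hat g(\eta,z)}\,
\sigma(z)\sigma(z')\,d\eta\,dz\,dz'.
$$
The series in Proposition \ref{expansion} converge uniformly for $0<s\le t$ and $\varepsilon\le\ell\le1/\varepsilon$.
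So we may insert them and apply Lemma \ref{convex} term by term. We do this in two ways.

First, the phase $-\eta\cdot\Theta(s)\eta-v(s)$ is affine in $s$. Thus $|K_\varepsilon|\le Ct^{-1/2}$, and
\begin{equation}\label{first}
|{\mathcal I}_\varepsilon(t)|\le C_{f,g}\,t^{-1/2}.
\end{equation}

Second, the inverse Fourier transform of $K_\varepsilon$ in $\eta$ is obtained by replacing $e^{-i\eta\cdot\Theta(s)\eta}$ with
$$
(4\pi i)^{-m/2}(\det\Theta(s))^{-1/2}e^{iy\cdot\Theta(s)^{-1}y/4}.
$$
The function
$$
\Phi_0(s)=\tfrac14\,y\cdot\Theta(s)^{-1}y-v(s)=\sup_{\eta\in\R^m}\big(y\cdot\eta-\eta\cdot\Theta(s)\eta-v(s)\big)
$$
is smooth, and it is convex as a supremum of affine functions. The amplitude $A_0=(\det\Theta)^{-1/2}$ satisfies
$|A_0|+t|A_0'|\le Ct^{-m/2}$. By Lemma \ref{convex}, the inverse Fourier transform of $K_\varepsilon$ is bounded by $Ct^{-d/2}$,
uniformly in $y,z,z',\varepsilon$ and $V_\pm$. Therefore
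\begin{equation}\label{second}
|{\mathcal I}_\varepsilon(t)|\le Ct^{-d/2}\|f\|_{L^1}\|g\|_{L^1}.
\end{equation}

We now let $\varepsilon\to0$. By (\ref{laplace}), the Laplace transform of $K_\varepsilon$ is $-i$ times the integral (\ref{split}) restricted to
$[\varepsilon,1/\varepsilon]$. By Lemma \ref{half}(3) it is bounded by $C(\re\tau)^{-1/2}$, and it converges to $-i$ times (\ref{krein}).
By dominated convergence, the Laplace transform of ${\mathcal I}_\varepsilon$ converges to that of ${\mathcal I}$ for $\re\tau>0$.
By (\ref{first}), the functions $t^{1/2}{\mathcal I}_\varepsilon$ have a weak$^*$ limit in $L^\infty(0,\infty)$ along a sequence.
Uniqueness of the Laplace transform identifies this limit as $t^{1/2}{\mathcal I}$. Hence ${\mathcal I}$ satisfies the bound (\ref{second}) for almost every $t$,
and by continuity for every $t>0$. Together with (\ref{dir}), this proves Theorem \ref{pos}.
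\epf

Corollary \ref{wave} follows by subordination, as in Bui, D'Ancona, Duong and M\"uller \cite{BDDM}. We include the short argument.

\medskip
\noindent Proof of Corollary \ref{wave}.
The heat semigroup of the uniformly elliptic operator $H$ is bounded on $L^1$, and it satisfies Nash's estimate
$\|e^{-tH}\|_{L^1\to L^2}\le Ct^{-d/4}$ \cite{N}. Combining this with (\ref{disp}), we get
$$
\|e^{-(1+is)H/\lambda^2}\|_{L^1\to L^\infty}\le C\lambda^d(1+|s|)^{-d/2}\qquad(s\in\R).
$$
Put $T=\lambda t$ and write $e^u\chi(\sqrt u)e^{iT\sqrt u}=\int G_T(s)e^{-isu}ds$, the left side being extended by zero to $u\le0$. Then
$$
\|\chi(\sqrt H/\lambda)e^{it\sqrt H}\|_{L^1\to L^\infty}\le C\lambda^d\int|G_T(s)|(1+|s|)^{-d/2}ds.
$$
For $|T|\le1$ the integral is bounded. For $|T|>1$, integration by parts gives $|G_T(s)|\le C_N(|s|+|T|)^{-N}$ unless
$C^{-1}|T|\le|s|\le C|T|$. On the latter set we use the Cauchy--Schwarz inequality and $\|G_T\|_{L^2}\le C$.
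The integral is thus $O(|T|^{-(d-1)/2})$.
\epf

\appendix
\section{Appendix. Proof of Lemma \ref{guide}}

Let $I_0,\dots,I_n$ be the maximal intervals on which $B$ is constant, in increasing order, and let $B_0,\dots,B_n$ be its values.
Here $n\ge2$. Choose $\xi\in\R^m$ such that the numbers $\mu_j=\xi\cdot B_j\xi$ satisfy $\mu_j\ne\mu_{j+1}$ for all $j$.
If some $0<j<n$ satisfies $\mu_j<\min(\mu_{j-1},\mu_{j+1})$, we take this $j$. Otherwise we take any $j$ with $0<j<n$.
Put $I=I_j$ and $B_I=B_j$. On each side of $I$, one of the following holds:
\begin{itemize}
\item[(a)] the value of $\mu$ on the adjacent interval is larger than $\mu_j$;
\item[(b)] all values of $\mu$ on that side are smaller than $\mu_j$.
\end{itemize}
Indeed, if (a) fails, there is no interior local minimum. The values then decrease all the way to the unbounded interval.

Fix $\eta\in\R^m$ and put
$$
h_N=h+W_N,\qquad W_N(z)=(N\xi+\eta)\cdot(B(z)-B_I)(N\xi+\eta).
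$$
Thus $W_N=0$ on $I$, and $W_N=N^2(\mu_k-\mu_j)+O(N)$ on $I_k$.

\begin{Prop}\label{limit}
For $g,\tilde g\in L^2(I)$ and $t\in\R$ we have $(e^{-ith_N}g,\tilde g)\to(e^{-ith_I}g,\tilde g)$ as $N\to\infty$.
\end{Prop}

\pf Let $\im\zeta>0$ and $u=u_N=(h_N-\zeta)^{-1}g$. Then $u$ is bounded in $L^2(\R)$. Since $(h-\zeta)u=g$ on $I$,
both $u$ and $\sigma u'$ are bounded in $H^1(I)$, and hence at the endpoints of $I$.
We claim that $u\to0$ at the endpoints. By reflection it suffices to consider the right endpoint $z_*$.

In case (a) we have $u''=\kappa^2u$ on a fixed interval $U=\,]z_*,z_*+\delta[$, where $\kappa/N$ tends to a positive limit.
The inequality $\|u'\|^2\le C\|u\|(\|u\|+\|u''\|)$ in $L^2(U)$ shows that $u+u'/\kappa$ is bounded in $L^2(U)$.
This function is a multiple of $e^{\kappa(z-z_*)}$, so its value at $z_*$ tends to $0$. Since $\sigma u'$ is bounded at $z_*$, we get $u(z_*)\to0$.

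In case (b) we have $cN^2\le-W_N\le CN^2$ on $]z_*,\infty[$ for large $N$. Fix $z^*>z_*$ beyond all jumps of the coefficients.
For $z\ge z^*$ we have $u=u(z^*)e^{ik(z-z^*)}$, where $k^2=\zeta-W_N$, $\im k>0$ and $k/N$ tends to a positive limit.
In each of the finitely many layers between $z_*$ and $z^*$, the wave number is of size $N$ with imaginary part $O(1/N)$.
So the transfer matrices of $(u,\sigma u'/N)$ are bounded, and $|u(z_*)|\le C|u(z^*)|$.
On the other hand, $(\im(\sigma u'\overline u))'=-\sigma|u|^2\,\im\zeta\le0$ for $z>z_*$. Hence
$$
cN|u(z^*)|^2\le\im(\sigma u'\overline u)(z^*)\le\im(\sigma u'\overline u)(z_*)\le C.
$$
Again $u(z_*)\to0$, and the claim is proved.

It follows that $u_N|_I$ converges weakly to $(h_I-\zeta)^{-1}g$. Thus the Stieltjes transforms of the spectral measures of $g$ for $h_N$
converge to that of its spectral measure for $h_I$. All these measures have the mass $\|g\|^2$. Therefore they converge weakly, and their
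Fourier transforms converge pointwise. Polarization gives the assertion.
\epf

Now put $f_N=e^{iN\xi\cdot y}\phi(y)g(z)$. Let $v_N$ be the function whose Fourier transform in $y$ is
$$
\hat\phi(\eta)\,e^{-it\eta\cdot B_I\eta}\,e^{-ith_N}g,
$$
where $h_N$ depends on $\eta$ as above. Expanding $(N\xi+\eta)\cdot B_I(N\xi+\eta)$, we see from (\ref{normal}) that
$$
|v_N(y,z)|=\big|(e^{-itH}f_N)(y+2tNB_I\xi,\,z)\big|.
$$
By Proposition \ref{limit} and dominated convergence in $\eta$, the functions $v_N$ converge weakly in $L^2(\R^m\times I)$ to
$(e^{it\nabla\cdot B_I\nabla}\phi)\otimes(e^{-ith_I}g)$. The $L^q$ norm is lower semicontinuous under this convergence, and (\ref{lsc}) follows.
\epf

\end{document}
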